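# A Short Proof of the Supersaturation Theorems for Color-Critical Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $h_F(n,q)$ be the least number of copies of a graph $F$ among graphs with $n$ vertices and $\mathrm{ex}(n,F)+q$ edges. For color-critical $F$, Pikhurko and Yilma proved that every minimizer contains the Turán graph when $q/n$ is small, and they found the asymptotics of $h_F(n,q)$ for all $q=o(n^2)$.

We give short, self-contained proofs of both theorems. They follow from one counting lemma, and they use neither the Removal Lemma nor any modification of an extremal graph. The same lemma recovers the value of the threshold $c_2(F)$ and the explicit lower bounds on the threshold $c_1(F)$.

*Keywords:* Color-Critical Graph, Extremal Graph Theory, Supersaturation, Turán Function

## 1. Introduction

For a graph $F$, the *Turán function* $\mathrm{ex}(n,F)$ is the largest size of an $n$-vertex graph with no copy of $F$. Write $T_r(n)$ for the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one, and $t_r(n)$ for its size. Turán [12] proved that $\mathrm{ex}(n,K_{r+1})=t_r(n)$. Simonovits [11] showed that, for large $n$, the same formula holds for every graph in the following class, with $T_r(n)$ as the only extremal graph.

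**Definition 1.1.** *Let $r\ge2$. A graph of chromatic number $r+1$ is $r$-critical if the deletion of some edge makes it $r$-colorable.*

Fix an $r$-critical graph $F$ with $f$ vertices, and let $\#F(H)$ be the number of its copies in $H$. The supersaturation problem asks for
$$h_F(n,q)=\min\{\#F(H): |V(H)|=n,\ |E(H)|=t_r(n)+q\}.$$
Let $\mathcal H_F(n,q)$ be the family of minimizers. The obvious candidates are the graphs consisting of $T_r(n)$ and $q$ further edges. We denote their family by $\mathcal T_r(n,q)$ and the minimum of $\#F$ over it by $t_F(n,q)$. Put $c(n,F)=t_F(n,1)$.

For cliques, the problem goes back to Rademacher and Erdős (see [2]), and Lovász and Simonovits [7] solved it for $q=o(n^2)$. For general $r$-critical $F$, Mubayi [9] proved that $h_F(n,q)\ge q\,c(n,F)$ when $q/n$ is small. Pikhurko and Yilma then obtained the following two theorems. The function $\phi$ and the constant $\beta_F$ are defined in Section 2.

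**Theorem 1.2** ([10, Theorem 1.4]). *There are $c_1>0$ and $n_0$, depending only on $F$, such that $\mathcal H_F(n,q)\subseteq\mathcal T_r(n,q)$ whenever $n>n_0$ and $0\le q<c_1n$. In particular, $h_F(n,q)=t_F(n,q)$ in this range.*

**Theorem 1.3** ([10, Theorems 3.10 and 3.11]). *If $1\le q=o(n^2)$, then*
$$h_F(n,q)=(1+o(1))\,\phi(q/n)\,n^{f-1}.$$
*If also $q/n\to\infty$, then $h_F(n,q)=(\beta_F+o(1))\,qn^{f-2}$.*

They also studied two thresholds. Let $c_1(F)$ be the supremum of all $\gamma$ such that $h_F(n,q)=t_F(n,q)$ for all large $n$ and all $q\le\gamma n$. Restricting to $n\equiv i\pmod r$ defines $c_{1,i}(F)$. Let $c_2(F)$ be the supremum of all $\gamma$ such that $h_F(n,q)\ge(1-o(1))\,q\,c(n,F)$ uniformly for $q\le\gamma n$. Their formula for $c_2(F)$ and their lower bounds on $c_1(F)$ appear below as Theorems 3.3 and 3.4.

The proofs in [10] start from the Removal Lemma and the Erdős–Simonovits Stability Theorem and work with a hierarchy of nine small constants. They analyze an extremal graph by local changes, and they obtain Theorem 1.3 by repeatedly deleting a vertex and passing to a new extremal graph. Fang, Li, Lin and Ma [5] proved spectral analogs and noted that their method also gives Theorem 1.2. That route uses the Removal Lemma and spectral stability. For graphs that are not color-critical, see Ma and Yuan [8].

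We prove all four theorems from first principles. The main step is Lemma 3.2, which applies to any graph with at least $t_r(n)$ edges and $o(n^f)$ copies of $F$. It sets aside all atypical vertices of a maximum cut at once, and expresses both the number of edges and a lower bound on $\#F$ as sums over these vertices and the remaining edges inside the parts. Theorems 1.2 and 1.3 follow by comparing the two sums.

Several ingredients come from earlier work. The treatment of a maximum cut builds on Mubayi [9], and the closing count in Section 3.2 is essentially his. We observe that it has enough slack to identify the extremal graphs. Lemma 3.1 is a counting version of Füredi's stability argument [6], which rests on Erdős's degree majorization [3]; a sharper version for cliques is due to Balogh et al. [1]. The parameters, the constructions and the two local changes in Section 3.5 are from [10]. We do not revisit the computations for particular graphs in [10, Section 4].

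Section 2 defines the parameters. Section 3.1 contains the two main lemmas, from which Theorems 1.2 and 1.3 are deduced in Sections 3.2 and 3.3. Sections 3.4 and 3.5 treat the thresholds and are not needed for these two theorems.

## 2. Parameters

We write $|H|$ for the number of edges of $H$. Throughout, $n$ tends to infinity along some sequence, and $q$ and $H$ depend on $n$. Error terms are uniform over the vertices and edges concerned, and may depend on $F$ and on any fixed constants. Part sizes $n_1,\dots,n_r$ are *nearly balanced* if each is $(1/r+o(1))n$. We often use the following fact without comment:

> Any $j$ given vertices of an $n$-vertex graph lie in at most $f!\,n^{f-j}$ copies of $F$.

Take a complete $r$-partite graph with part sizes $n_1,\dots,n_r$, and add a vertex $z$ with $d_i$ neighbors in the $i$-th part. Every copy of $F$ contains $z$, so the number of copies is
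$$\frac1{\mathrm{Aut}(F)}\sum_{(u,\chi)}\ \prod_{i=1}^r (d_i)_{y_i}(n_i-y_i)_{x_i}. \tag{1}$$
Here $\mathrm{Aut}(F)$ is the number of automorphisms, $(a)_k$ is the falling factorial, $u$ is the vertex of $F$ mapped to $z$, and $\chi$ is a proper coloring of $F-u$ with colors $1,\dots,r$. The numbers $y_i$ and $x_i$ count the neighbors and the non-neighbors of $u$ of color $i$. Since $F$ is not $r$-colorable, every $y_i$ is positive. Define
$$P(\boldsymbol\xi)=\frac1{\mathrm{Aut}(F)}\sum_{(u,\chi)}\ \prod_{i=1}^r r^{-x_i}\xi_i^{y_i}.$$
This polynomial is symmetric, has non-negative coefficients, and is divisible by $\xi_1\cdots\xi_r$. If the $n_i$ are nearly balanced and $d_i=(\xi_i+o(1))n$, then (1) equals $(P(\boldsymbol\xi)+o(1))n^{f-1}$.

Let $c(n_1,\dots,n_r)$ be the number of copies of $F$ created by adding one edge inside the first part of the complete $r$-partite graph. It is obtained from (1) by using part sizes $n_1-1,n_2,\dots,n_r$ and degrees $1,n_2,\dots,n_r$. Only the terms with $y_1=1$ survive, and such terms exist because $F$ is $r$-critical. Thus $c(n_1,\dots,n_r)$ is a polynomial of degree $f-2$, symmetric in $n_2,\dots,n_r$. Let $\hat c$ be its homogeneous part of top degree, and put
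$$\alpha=\hat c(\tfrac1r,\dots,\tfrac1r)>0,\qquad \zeta=(\partial_1\hat c-\partial_2\hat c)(\tfrac1r,\dots,\tfrac1r).$$

**Lemma 2.1.** *Suppose that the part sizes are nearly balanced.*

1. *An edge added inside any part creates $(\alpha+o(1))n^{f-2}$ copies of $F$.*
2. *If part $j$ shrinks by one vertex and part $k$ grows by one, this number changes by $(\zeta+o(1))n^{f-3}$ for an edge in part $k$, by $-(\zeta+o(1))n^{f-3}$ for an edge in part $j$, and by $o(n^{f-3})$ for an edge elsewhere.*

*Moreover,*
$$P(\tau,\tfrac1r,\dots,\tfrac1r)=\alpha\tau+\tau^2R(\tau), \tag{2}$$
*where the polynomial $R$ has non-negative coefficients, and $R\ne0$ if and only if $\deg P>r$.*

*Proof.* The first two statements follow from the definitions of $\alpha$ and $\zeta$ and the mean value theorem. Both $\alpha$ and the coefficient of $\tau$ in (2) equal $r^{2-f}/\mathrm{Aut}(F)$ times the number of pairs $(u,\chi)$ with $y_1=1$. By symmetry, a pair with $y_1\ge2$ exists exactly when $\deg P>r$. □

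**Lemma 2.2.** *If $q=o(n^2)$, then*
$$q\,c(n,F)\le t_F(n,q)\le q\,c(n,F)+O(q^2n^{f-4}).$$
*In particular, $t_F(n,q)=(\alpha+o(1))qn^{f-2}$.*

*Proof.* For the lower bound, count the copies that use exactly one added edge. For the upper bound, put all $q$ edges into a part where one edge creates $c(n,F)$ copies, so that their degrees in that part differ by at most one. Each added edge then meets $O(q/n)$ others. There are $O(q^2/n)$ adjacent pairs of added edges, each in $O(n^{f-3})$ copies, and at most $q^2$ disjoint pairs, each in $O(n^{f-4})$ copies. □

Let $\mathcal S=[0,1/r]^r$ and $\sigma(\boldsymbol\xi)=\sum_i\xi_i-\frac{r-1}r$. For $0\le\tau\le1/r$, put
$$p(\tau)=\min\{P(\boldsymbol\xi):\boldsymbol\xi\in\mathcal S,\ \sigma(\boldsymbol\xi)=\tau\}.$$
Since $P$ is non-decreasing in each variable on $\mathcal S$, the function $p$ is non-decreasing. Adding a suitable vertex to $T_r(n-1)$ gives a graph $G_\tau$ with
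$$|G_\tau|=t_r(n)+(\tau+o(1))n,\qquad \#F(G_\tau)=(p(\tau)+o(1))n^{f-1}. \tag{3}$$

**Definition 2.3.** *For $\gamma>0$, let*
$$\phi(\gamma)=\inf\Big\{\alpha\tau_0+\sum_{j=1}^kp(\tau_j)\ :\ k\ge0,\ \ \tau_0\ge0,\ \ \tau_1,\dots,\tau_k\in[0,\tfrac1r],\ \ \sum_{j=0}^k\tau_j\ge\gamma\Big\}.$$
*With $\tau$ ranging over $(0,1/r)$ and $\inf\emptyset=\infty$, let*
$$\beta_F=\inf\frac{p(\tau)}\tau,\qquad \rho_F=\inf\{\tau:p(\tau)\le\alpha\tau\},\qquad \hat\rho_F=\inf\{\tau:p(\tau)<\alpha\tau\}.$$
*Finally, let $\pi_F=\alpha/|\zeta|$, with $\pi_F=\infty$ if $\zeta=0$.*

As $p$ is monotone, we may require $\sum_j\tau_j=\gamma$ in the definition of $\phi$.

If $\deg P=r$, then (2) gives $P(\boldsymbol\xi)=\frac\alpha r\prod_i(r\xi_i)$. On $\mathcal S$ this is at least $\frac\alpha r\big(1-\sum_i(1-r\xi_i)\big)=\alpha\sigma(\boldsymbol\xi)$. Hence $\hat\rho_F=\infty$, in agreement with the convention of [10]. We use $\rho_F$ only when $\deg P>r$.

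## 3. General Results

### 3.1. Common Definitions and Auxiliary Results

The first lemma also follows at once from the Removal Lemma and the Stability Theorem. The direct proof below avoids both.

**Lemma 3.1.** *An $n$-vertex graph $H$ with $|H|\ge t_r(n)$ and $\#F(H)=o(n^f)$ becomes $r$-partite after the deletion of $o(n^2)$ edges.*

*Proof.* We first pass to cliques by a standard blow-up argument (compare [4]). Let $w(G)$ be the probability that a uniformly random map $V(G)\to V(H)$ is a homomorphism. If $G'$ arises from $G$ by replacing one vertex with $f$ non-adjacent twins, then $w(G')\ge w(G)^f$ by Jensen's inequality. Doing this at every vertex of $K_{r+1}$ produces a graph containing $F$. Hence $w(K_{r+1})^{f^{r+1}}\le w(F)=o(1)$, and $H$ has $o(n^{r+1})$ copies of $K_{r+1}$.

We now prove the following by induction on $k\ge1$. *If $G$ has at most $n$ vertices and $o(n^{k+1})$ copies of $K_{k+1}$, then it has a vertex partition $U_1,\dots,U_k$, possibly with empty parts, such that*
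$$|G|+\sum_i|G[U_i]|\le\sum_{i<j}|U_i||U_j|+o(n^2). \tag{4}$$
For $k=1$ this is the hypothesis. Let $k\ge2$, and let $G$ have at most $\delta^2n^{k+1}$ copies of $K_{k+1}$, where $0<\delta=o(1)$. Call a vertex *light* if it lies in at most $\delta n^k$ of them. All but $o(n)$ vertices are light. If none is light, then any partition works.

Otherwise, take a light vertex of the largest degree, let $W$ be its neighborhood, and put $U_1=V(G)\setminus W$. Summing degrees over $U_1$ gives
$$2|G[U_1]|+e(U_1,W)\le|U_1||W|+o(n^2).$$
The graph $G[W]$ has at most $\delta n^k$ copies of $K_k$. Adding its inequality (4), with $k-1$ parts, to the last display proves (4) for $G$.

For $G=H$ and $k=r$, the right side of (4) is at most $t_r(n)+o(n^2)\le|H|+o(n^2)$. The lemma follows. □

The following notation applies whenever $H$ has $n$ vertices, $t_r(n)+q$ edges with $q\ge0$, and $o(n^f)$ copies of $F$. By Lemma 2.2, this covers every $H\in\mathcal H_F(n,q)$ with $q=o(n^2)$.

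Choose a partition $V_1,\dots,V_r$ of $V(H)$ with as few edges inside the parts as possible, and let $K$ be the complete $r$-partite graph with these parts. The edges of $B=H\setminus K$ are *bad*, and the pairs in $M=K\setminus H$ are *missing*. Put
$$b=|B|,\qquad m=|M|,\qquad s=t_r(n)-|K|\ge0.$$
Then
$$b=q+m+s, \tag{5}$$
and $m+s=0$ implies $H\in\mathcal T_r(n,q)$. By Lemma 3.1, $b$, $m$ and $s$ are all $o(n^2)$. Since $\sum_i(|V_i|-n/r)^2=2s+O(1)$, the parts are nearly balanced.

For a vertex $x$, define $\boldsymbol\xi^x\in\mathcal S$ by $\xi^x_i=|N_H(x)\cap V_i|/(r|V_i|)$. Writing $d_B$ and $d_M$ for degrees in $B$ and $M$, we have
$$d_B(x)-d_M(x)=d_H(x)-d_K(x)=(\sigma(\boldsymbol\xi^x)+o(1))n. \tag{6}$$
By the choice of the partition, $x$ has at least $d_B(x)$ neighbors in every part.

**Lemma 3.2.** *Let $C=3f!/\alpha$ and fix $0<\epsilon\le1/(2C)$. Let*
$$X=\{x:\max(d_B(x),d_M(x))\ge\epsilon n\},$$
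*and let $b_0$ and $m_0$ count the bad edges and the missing pairs disjoint from $X$. Then the following hold.*

*(a)* $\displaystyle q+s+m_0=b_0+n\sum_{x\in X}(\sigma(\boldsymbol\xi^x)+o(1))$.

*(b) For every $Y\subseteq X$,*
$$\#F(H)\ge(1-C\epsilon)\,\alpha b_0n^{f-2}+n^{f-1}\sum_{x\in Y}(P(\boldsymbol\xi^x)-o(1)).$$

*(c) There is $\kappa=\kappa(F,\epsilon)>0$ such that each $x\in X$ satisfies $P(\boldsymbol\xi^x)\ge\kappa$ or $\sigma(\boldsymbol\xi^x)\le-\kappa$.*

*Proof.* Note that $|X|\le2(b+m)/(\epsilon n)=o(n)$.

(a) By (5),
$$q+s=b-m=b_0-m_0+\sum_{x\in X}(d_B(x)-d_M(x))+O(|X|^2).$$
The last term amounts to $o(n)$ per vertex of $X$. Now apply (6).

(b) Let $e$ be a bad edge disjoint from $X$. The graph $K+e$ has $(\alpha+o(1))n^{f-2}$ copies of $F$, all containing $e$. At most $2\epsilon f!\,n^{f-2}$ of them use a missing pair that meets $e$. Only $O(mn^{f-4}+|X|n^{f-3})=o(n^{f-2})$ of them use another missing pair or a vertex of $X$. So $H-X$ has at least $(1-C\epsilon)\alpha n^{f-2}$ copies whose only bad edge is $e$.

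Next let $x\in X$. Add $x$ to $K-X$, together with its $H$-edges to $V(H)\setminus X$. This graph has $(P(\boldsymbol\xi^x)+o(1))n^{f-1}$ copies of $F$, all containing $x$. Its missing pairs avoid $x$, so they lie in $O(mn^{f-3})=o(n^{f-1})$ of these copies. The remaining copies belong to $H$ and meet $X$ exactly in $x$.

No copy has been counted twice, which proves (b).

(c) If $d_B(x)\ge\epsilon n/2$, then every coordinate of $\boldsymbol\xi^x$ is at least $\epsilon/3$, so $P(\boldsymbol\xi^x)\ge P(\epsilon/3,\dots,\epsilon/3)>0$. Otherwise $d_M(x)\ge\epsilon n$, and (6) gives $\sigma(\boldsymbol\xi^x)\le-\epsilon/3$. □

### 3.2. Positivity of $c_1(F)$

*Proof of Theorem 1.2.* If the theorem fails, then there is a sequence of graphs $H\in\mathcal H_F(n,q)\setminus\mathcal T_r(n,q)$ with $n\to\infty$ and $q=o(n)$. Thus $m+s\ge1$, while Lemma 2.2 gives
$$\#F(H)\le q\,c(n,F)+o(n^{f-2})=o(n^{f-1}). \tag{7}$$

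Apply Lemma 3.2 with $\epsilon=1/(2C)$. By (b) and (7), we have $b_0=o(n)$ and $P(\boldsymbol\xi^x)=o(1)$ for every $x\in X$. By (c), each $x\in X$ has $\sigma(\boldsymbol\xi^x)\le-\kappa$. So (a) gives $0\le o(n)-|X|(\kappa-o(1))n$. Hence $X=\emptyset$ and $b=b_0=o(n)$.

Now let $e$ be a bad edge. If two parts differ in size by at least two, then moving a vertex from a largest part to a smallest one increases $|K|$. Hence at most $s$ such moves lead to the part sizes of $T_r(n)$. By Lemma 2.1, the graph $K+e$ has at least
$$c(n,F)-(|\zeta|+o(1))\,sn^{f-3} \tag{8}$$
copies of $F$. A missing pair and $e$ together span at least three vertices, so each missing pair lies in $O(n^{f-3})$ of these copies. Therefore $e$ is the only bad edge in at least
$$c(n,F)-O\big((m+s)n^{f-3}\big) \tag{9}$$
copies of $F$ in $H$. Summing over the $b=q+m+s$ bad edges, we obtain
$$\#F(H)\ge q\,c(n,F)+(m+s)\big(c(n,F)-O(bn^{f-3})\big)\ge q\,c(n,F)+(\alpha-o(1))n^{f-2}.$$
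This contradicts (7). □

### 3.3. Asymptotics of $h_F(n,q)$

*Proof of Theorem 1.3.* Put $\gamma=q/n$.

**Lower bound.** Let $H\in\mathcal H_F(n,q)$, and apply Lemma 3.2 with any admissible fixed $\epsilon$. Put
$$Y=\{x\in X:\sigma(\boldsymbol\xi^x)>-\kappa\},\qquad \Lambda=\frac{\alpha b_0}n+\sum_{x\in Y}P(\boldsymbol\xi^x).$$
By (c), $|Y|\le\Lambda/\kappa$. So (b) gives $\#F(H)\ge(1-C\epsilon-o(1))\Lambda n^{f-1}$.

The vertices of $X\setminus Y$ contribute negative terms to (a). Hence, for some $0\le\eta=o(1)$,
$$\gamma\le\Big(\frac{b_0}n+\eta|Y|\Big)+\sum_{x\in Y}\sigma(\boldsymbol\xi^x).$$
In Definition 2.3, take $\tau_0$ to be the bracketed term, and take the other $\tau_j$ to be the non-negative terms of the sum. This shows that $\phi(\gamma)\le\Lambda+\alpha\eta|Y|=(1+o(1))\Lambda$. As $\epsilon$ can be arbitrarily small, the lower bound follows.

**Upper bound.** Fix $0<\tau_*<\min(c_1,1/r)$, with $c_1$ from Theorem 1.2. For fixed $0<\tau\le\tau_*$, that theorem and Lemma 2.2 show that $\#F(G_\tau)\ge(\alpha\tau-o(1))n^{f-1}$. By (3),
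$$p(\tau)\ge\alpha\tau\qquad\text{for }0\le\tau\le\tau_*. \tag{10}$$
Since $p$ is monotone, it follows that $\beta_F>0$. Also $\beta_F\le\alpha$ by (2), so $\phi(\gamma)\ge\beta_F\gamma$. It therefore suffices to show that $h_F(n,q)\le\phi(\gamma)n^{f-1}+o(qn^{f-2})$.

Choose $\tau_0,\dots,\tau_k$ with sum $\gamma$ that attain $\phi(\gamma)$ up to a factor $1+1/n$. By (10), any $\tau_j<\tau_*$ with $j\ge1$ can be merged into $\tau_0$. So we may assume that $k\le\gamma/\tau_*=o(n)$.

Start with $T_r(n-k)$, whose part sizes we denote by $n_i$. For each $j=1,\dots,k$, take a vector $\boldsymbol\xi$ attaining $p(\tau_j)$ and add a vertex $z_j$ with $\lfloor r\xi_in_i\rfloor$ neighbors in the $i$-th part. Then
$$d(z_j)=\Big(\tau_j+\frac{r-1}r\Big)n+O(k),\qquad t_r(n)-t_r(n-k)=\frac{r-1}r\,kn+O(k^2).$$
Hence $\ell\le\tau_0n+O(k^2)=\tau_0n+o(q)$ further edges bring the size to at least $t_r(n)+q$. Add them inside $T_r(n-k)$ as in Lemma 2.2.

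There are $(\alpha+o(1))\ell n^{f-2}$ copies of $F$ avoiding all $z_j$. For each $j$, there are $(p(\tau_j)+o(1))n^{f-1}$ copies that use $z_j$ but no other new vertex and none of the $\ell$ edges. The remaining copies number $O(k^2n^{f-2}+k\ell n^{f-3})=O(q^2n^{f-4})$. The total is at most $\phi(\gamma)n^{f-1}+o(qn^{f-2})$, and deleting surplus edges does not increase it.

Finally, $\beta_F\gamma\le\phi(\gamma)\le\lceil\gamma/\tau\rceil\,p(\tau)$ for every $\tau\in(0,1/r)$. Thus $\phi(\gamma)/\gamma\to\beta_F$ as $\gamma\to\infty$, which gives the second statement. □

In [10], the definition of $\phi$ also requires $\tau_1,\dots,\tau_k\ge\delta$ for a small constant $\delta$, with a corresponding bound on $k$. The merging step above shows that this does not change the value when $\delta\le\tau_*$.

### 3.4. Determination of $c_2(F)$

**Theorem 3.3** ([10, Theorem 3.12]). *We have $c_2(F)=\hat\rho_F$. If $\hat\rho_F=\infty$, then $h_F(n,q)=(1+o(1))\,q\,c(n,F)$ for all $q=o(n^2)$.*

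*Proof.* If $p(\tau)<\alpha\tau$, then the graphs $G_\tau$ show that $c_2(F)\le\tau$. Conversely, let $0<\gamma<\hat\rho_F$. Then $p(\tau)\ge\alpha\tau$ for all $\tau\le\min(\gamma,1/r)$, where the case $\tau=1/r$ follows by monotonicity. Hence $\phi(\gamma)=\alpha\gamma$, and Theorem 1.3 gives both claims. □

### 3.5. Explicit Lower Bounds on $c_1(F)$

**Theorem 3.4** ([10, Theorem 3.5]). *Let $t=-\mathrm{sign}(\zeta)$ and fix $\gamma\ge0$. For all large $n$ and all $q\le\gamma n$, we have $\mathcal H_F(n,q)\subseteq\mathcal T_r(n,q)$ under each of the following conditions:*

*(i) $\deg P=r$ and $\gamma<1/r$;*

*(ii) $\deg P>r$ and $\gamma<\min(\pi_F,\rho_F)$;*

*(iii) $\deg P>r$, $\gamma<\min(2\pi_F,\rho_F)$ and $n\equiv t\pmod r$.*

*Thus $c_1(F)\ge1/r$ if $\deg P=r$. Otherwise $c_1(F)\ge\min(\pi_F,\rho_F)$ and $c_{1,t}(F)\ge\min(2\pi_F,\rho_F)$.*

*Proof.* Take a sequence of counterexamples $H$, so that $m+s\ge1$. After passing to a subsequence and decreasing $\gamma$, we may assume that $q/n\to\gamma$. Then $\#F(H)\le(\alpha\gamma+o(1))n^{f-1}$.

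Apply Lemma 3.2 with any admissible fixed $\epsilon$. By (b), we have $b_0\le(2\gamma+o(1))n$ and
$$P(\boldsymbol\xi^x)\le\alpha\gamma+o(1)\qquad\text{for all }x\in X. \tag{11}$$
Also by (b), only $O(1)$ vertices of $X$ have $P(\boldsymbol\xi^x)\ge\kappa$. Now (a) and (c) give $|X|=O(1)$. Put $D=P-\alpha\sigma$. Combining (a) with (b) for $Y=X$ yields
$$\frac{\alpha(s+m_0)}n+\sum_{x\in X}D(\boldsymbol\xi^x)\le2C\alpha\gamma\epsilon+o(1). \tag{12}$$

**Case 1:** $\deg P=r$.

Let $x\in X$, say $x\in V_1$, and write $u_i=1-r\xi_i^x$. Recall that $P(\boldsymbol\xi^x)=\frac\alpha r\prod_i(1-u_i)$. By the choice of the partition, $u_1\ge u_i-o(1)$ for all $i$. So (11) gives $u_1\ge\lambda-o(1)$, where $\lambda=1-(r\gamma)^{1/r}\in(0,1]$. Using $\prod_{i\ge2}(1-u_i)\ge1-\sum_{i\ge2}u_i$, we get
$$D(\boldsymbol\xi^x)=\frac\alpha r\Big(\prod_i(1-u_i)-1+\sum_iu_i\Big)\ge\frac\alpha r\,u_1\sum_{i\ge2}u_i\ge\frac{\alpha\lambda\,d_M(x)}n-o(1).$$
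By (12), $\lambda(m+s)/n\le2C\gamma\epsilon+o(1)$. Since $\epsilon$ is arbitrary, $m+s=o(n)$ and $b=(\gamma+o(1))n$.

We now repeat the count of Section 3.2 with exact constants. Every term of (1) has $y_1=\dots=y_r=1$, so (1) equals $d_1\cdots d_r\,Q(n_1,\dots,n_r)$ for a symmetric polynomial $Q$. This has three consequences.

- A star with $q$ edges inside one part creates exactly $q$ times as many copies as a single edge. Hence $\#F(H)\le q\,c(n,F)$.
- The polynomial $\hat c$ is $n_2\cdots n_r$ times a symmetric polynomial. Hence $\zeta=-r\alpha$.
- In every copy of $F$ in $K+e$, where $e$ is bad, each end of $e$ has exactly one neighbor in each part. By symmetry, a missing pair from an end of $e$ to another part $V_i$ lies in a $1/|V_i|$ fraction of these copies, that is, in $(r\alpha+o(1))n^{f-3}$ of them. A missing pair disjoint from $e$ lies in $O(n^{f-4})$.

By (8), the error term in (9) is therefore at most $(r\alpha+o(1))(m+s)n^{f-3}$. Summing over the bad edges gives
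$$\#F(H)\ge q\,c(n,F)+(m+s)(\alpha-r\alpha\gamma-o(1))n^{f-2}>q\,c(n,F),$$
a contradiction.

**Case 2:** $\deg P>r$.

Fix $\gamma'$ with $\gamma<\gamma'<\rho_F$, and let $Z=\{\boldsymbol\xi\in\mathcal S:P(\boldsymbol\xi)\le\alpha\gamma'\}$. By (11), this closed set contains $\boldsymbol\xi^x$ for all $x\in X$.

**Claim 3.5.** *On $Z$ we have $D>0$, except at the permutations of $(0,\frac1r,\dots,\frac1r)$, where $D=0$.*

*Proof of Claim.* Let $\boldsymbol\xi\in Z$ and $D(\boldsymbol\xi)\le0$, so that $\sigma(\boldsymbol\xi)\ge0$. Suppose that $\tau=\min(\sigma(\boldsymbol\xi),\gamma')$ is positive. Then $p(\tau)\le P(\boldsymbol\xi)\le\alpha\tau$ and $\tau<\rho_F$, which forces $\tau=1/r$. But $p(1/r)>\alpha/r$ by (2). Hence $\sigma(\boldsymbol\xi)=P(\boldsymbol\xi)=0$, so one coordinate is $0$ and the others equal $1/r$. ∎

By the claim, all terms on the left of (12) are non-negative. Suppose that, along a subsequence, some vertex $x$ has $\max(d_B(x),d_M(x))=\Omega(n)$. We may assume that $x\in V_1$ and $\boldsymbol\xi^x\to\boldsymbol\xi$. Then $x\in X$ for every small $\epsilon$, so $\boldsymbol\xi\in Z$, and (12) gives $D(\boldsymbol\xi)\le0$. Since $\xi_1$ is a smallest coordinate, the claim shows that $\boldsymbol\xi=(0,\frac1r,\dots,\frac1r)$. This means that $d_B(x)+d_M(x)=o(n)$, a contradiction.

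Thus the maximum degree $\Delta$ of $B$ is $o(n)$, and $X=\emptyset$ for every fixed $\epsilon$ once $n$ is large. Now (12) gives $m+s=o(n)$, so $b=(\gamma+o(1))n$.

Any given pair of vertices lies in only
$$O(\Delta n^{f-3}+bn^{f-4})=o(n^{f-2}) \tag{13}$$
copies of $F$ that use a bad edge other than this pair, even after the pair is added to $H$. By (9), each bad edge lies in at least $(\alpha-o(1))n^{f-2}$ copies. If $m>0$, then $b>0$, and exchanging a bad edge for a missing pair would decrease $\#F(H)$. Hence $m=0$ and $s\ge1$.

Let $b_i$ be the number of bad edges in $V_i$. Consider any two parts with $|V_j|=|V_k|+g+1$ and $g\ge1$. Pick $v\in V_j$ with $d_B(v)=O(1)$, and replace its bad edges by equally many new edges inside $V_j\setminus\{v\}$. Then move $v$ to $V_k$, joining it to exactly the vertices outside $V_k$. The resulting graph $H'$ has $|H|+g$ edges and the same numbers $b_i$. Note that $g\le s\le b$.

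By Lemma 2.1, the number of copies with exactly one bad edge changes by $\zeta(b_k-b_j)n^{f-3}+o(n^{f-2})$. A copy in $H'$ with at least two bad edges is also such a copy in $H$, unless it contains a new bad edge or $v$. The first kind number $o(n^{f-2})$, as in (13). Since $v$ meets no bad edge of $H'$, the second kind number $O(b\Delta n^{f-4}+b^2n^{f-5})=o(n^{f-2})$.

Deleting $g$ bad edges from $H'$ restores the original size and destroys at least $g(\alpha-o(1))n^{f-2}$ copies. As $H$ is a minimizer,
$$\zeta(b_k-b_j)\ge(\alpha-o(1))\,gn.$$
So $\zeta\ne0$, and at least $(\pi_F-o(1))gn$ bad edges lie in $V_j$ if $t=1$, or in $V_k$ if $t=-1$.

Such a pair of parts exists because $s\ge1$. Since $b=(\gamma+o(1))n$, this is impossible under (ii). Under (iii), we must have $g=1$ for every such pair, so the extreme part sizes are $a-1$ and $a+1$ for some $a$. Every part of size $a+t$ holds at least $(\pi_F-o(1))n$ bad edges, so there is only one. If $\ell$ parts have size $a-t$, then $1\le\ell\le r-1$ and $n=ra+t-t\ell\not\equiv t\pmod r$. This final contradiction proves the theorem. □

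## Glossary

- $\alpha,\ \zeta$: the normalized number of copies created by one added edge, and its response to moving a vertex (Lemma 2.1).
- $P(\boldsymbol\xi),\ \sigma(\boldsymbol\xi)$: the normalized number of copies and the excess degree of a vertex with neighborhood densities $\boldsymbol\xi$ (Section 2).
- $p(\tau)$: the minimum of $P$ subject to $\sigma=\tau$ (Section 2).
- $\phi,\ \beta_F,\ \rho_F,\ \hat\rho_F,\ \pi_F$: see Definition 2.3.
- $b,\ m,\ s$: the number of bad edges, the number of missing pairs, and $t_r(n)-|K|$ (Section 3.1).
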